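\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfy}{\mathbf{y}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{A Short Proof of the Transcendence of\\ Repetitive Complex Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez Robert proved that a bounded, non-periodic Hurwitz continued fraction with finite repetition exponent is transcendental, provided that the repetitions start at bounded positions or that all the partial quotients have modulus at least $\sqrt8$. We give a short proof which needs neither proviso. The only result we quote is Schmidt's Subspace Theorem, and the only property of the Hurwitz algorithm we use is that its remainders have modulus at most $1/\sqrt2$.
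\end{abstract}

\section{Introduction}

The regular continued fraction of a quadratic irrational is ultimately periodic, while that of an algebraic number of higher degree is expected to show no pattern at all. One pattern known to be impossible, at least for bounded expansions, is the early repetition of long blocks. Boris Adamczewski and Yann Bugeaud studied such repetitions with Schmidt's Subspace Theorem in \cite{AB}, and Bugeaud obtained the general criterion in \cite{Bug}. We state it by means of an exponent due to Bugeaud and Dong Han Kim \cite{BK}.

\begin{definition}
Let $\bfa$ be an infinite word on a finite alphabet. For $u\geq1$, let $r(u,\bfa)$ be the length of the shortest prefix of $\bfa$ in which some word of length $u$ occurs twice, overlaps being allowed. The \textbf{repetition exponent} of $\bfa$ is
\[
\rep(\bfa):=\liminf_{u\to\infty}\frac{r(u,\bfa)}{u}.
\]
We call $\bfa$ \textbf{non-periodic} if it is not ultimately periodic.
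\end{definition}

\begin{theorem}[Y. Bugeaud, \cite{Bug}]\label{ThmBug}
A real number whose regular continued fraction is bounded, non-periodic, and has finite repetition exponent is transcendental.
\end{theorem}

In the complex plane, rounding to the nearest Gaussian integer produces the continued fraction of Adolf Hurwitz \cite{Hur}, or HCF (see Section \ref{SecHCF}). Gerardo Gonz\'alez Robert carried Theorem \ref{ThmBug} over to this setting under additional hypotheses. To state them, recall that $\rep(\bfa)$ is finite exactly when $\bfa$ has prefixes $W_nU_nV_nU_n$ such that the lengths $|U_n|$ increase strictly and $(|W_n|+|V_n|)/|U_n|$ is bounded.

\begin{theorem}[G. Gonz\'alez Robert, \cite{GR}, Theorem 5.1]\label{ThmGR}
Suppose that the HCF $\bfa=a_0a_1a_2\ldots$ of $\zeta\in\Cx\setminus\Q(i)$ is a non-periodic word on a finite alphabet with $\rep(\bfa)<+\infty$, and let $W_n,U_n,V_n$ be as above. Then $\zeta$ is transcendental in each of the following cases:
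\begin{enumerate}[i.]
\item $\liminf_n|W_n|<+\infty$;
\item $\liminf_n|W_n|=+\infty$ and $|a_n|\geq\sqrt8$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

The two cases have separate proofs in \cite{GR}, with five applications of the Subspace Theorem in all, and the removal of the bound $\sqrt8$ is left open there. Later, Felipe Garc\'ia-Ramos, Gonz\'alez Robert, and Mumtaz Hussain treated a particular family of expansions which violate that bound (\cite{GGH}, Theorem 1.4). We prove the following statement, which contains both cases of Theorem \ref{ThmGR}.

\begin{theorem}\label{ThmMain}
If the HCF $\bfa=a_0a_1a_2\ldots$ of $\zeta\in\Cx\setminus\Q(i)$ is a non-periodic word on a finite alphabet and $\rep(\bfa)<+\infty$, then $\zeta$ is transcendental.
\end{theorem}

An automatic word has $O(u)$ factors of length $u$ (\cite{AS}, Corollary 10.3.2), so its repetition exponent is finite by the pigeonhole principle. Since ultimately periodic HCFs represent quadratic numbers \cite{Hur}, we obtain a corollary.

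\begin{corollary}
If the HCF of $\zeta\in\Cx\setminus\Q(i)$ is automatic, then $\zeta$ is either transcendental or of degree two over $\Q(i)$.
\end{corollary}

The idea is to compare two remainders of $\zeta$ with each other, instead of comparing $\zeta$ with a periodic continued fraction. A long repetition makes two remainders very close. Their difference measures how nearly a certain unimodular matrix fixes $\zeta$, and for algebraic $\zeta$ this quantity obeys a lower bound which has nothing to do with continued fractions (Lemma \ref{LemMatrix}).

Several ingredients come from earlier work. The four linear forms and the points at which we evaluate them are, up to signs and order, those of Bugeaud \cite{Bug}. Xianzu Lin (\cite{Lin}, Section 3) wrote these points as quotients of matrices of convergents, and in one of the three cases of his proof for real numbers he descends from four variables to three and then to two. Lemma \ref{LemMatrix} is a condensed form of such a descent; related choices of forms on hyperplanes appear in the work of Ralf Stephan (\cite{Ste}, Section 4). Fran\c{c}ois Maucourant and Christopher-Lloyd Simon (\cite{MS}, Section 3) simplified Bugeaud's computations while extending his theorem to cocompact arithmetic groups. The description of the forms as the entries of a conjugated matrix, and the control of the product of the two diagonal entries, are found in their paper. What we add is the formulation of Lemma \ref{LemMatrix} for all unimodular matrices, which eliminates every case distinction on the repetitions, and the direct reduction to it, which eliminates the theory of HCFs.

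Section \ref{SecHCF} recalls the algorithm and proves three elementary facts about it. Section \ref{SecTr} proves Theorem \ref{ThmMain}. Section \ref{SecFurther} covers unbounded and regular continued fractions, and Section \ref{SecFinal} compares the argument with the previous ones.

\begin{notation}
For a vector or a matrix, $\|\cdot\|$ is the largest modulus of an entry. The group $\GL_2(\Z[i])$ consists of the $2\times2$ matrices over $\Z[i]$ with determinant $\pm1$ or $\pm i$. Its elements satisfy $\|G^{-1}\|=\|G\|\geq1$ and $\|GG'\|\leq2\|G\|\|G'\|$.
\end{notation}

\section{Hurwitz Continued Fractions}\label{SecHCF}

For $z\in\Cx$, put $[z]:=\lfloor\Re(z)+\frac12\rfloor+i\lfloor\Im(z)+\frac12\rfloor$. Fix $\zeta\in\Cx\setminus\Q(i)$.

\begin{definition}
The \textbf{Hurwitz continued fraction} $(a_n)_{n\geq0}$ of $\zeta$ and its \textbf{remainders} $(x_n)_{n\geq0}$ are given by
\[
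a_0=[\zeta],\quad x_0=\zeta-a_0,\qquad
a_{n+1}=\left[\frac1{x_n}\right],\quad x_{n+1}=\frac1{x_n}-a_{n+1}.
\]
\end{definition}

No remainder lies in $\Q(i)$, so the process never stops and
\begin{equation}\label{EqRem}
\forall n\geq0\qquad 0<|x_n|\leq\frac1{\sqrt2}.
\end{equation}
For $n\geq0$ we write
\[
\bfv:=\begin{pmatrix}\zeta\\1\end{pmatrix},\qquad
M_n:=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}\in\GL_2(\Z[i]),\qquad
\lambda_n:=\frac1{x_0\cdots x_{n-1}},
\]
where $\lambda_0=1$. The first part of the next lemma is a classical identity (cf.\ \cite{DN}, Proposition 3.3).

\begin{lemma}\label{LemCF}
Let $m,n\geq0$ and $u\geq1$ be integers.
\begin{enumerate}[i.]
\item $M_n\begin{pmatrix}1\\x_n\end{pmatrix}=\lambda_n\bfv$.
\item $\|M_n\|\leq2\|\bfv\|\,|\lambda_n|$.
\item If $a_{m+j}=a_{n+j}$ for $0\leq j<u$, then $|x_m-x_n|\leq2^{2-u}$.
\end{enumerate}
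\end{lemma}

\begin{proof}
i. For $n=0$ this says that $a_0+x_0=\zeta$. The inductive step is
\[
\begin{pmatrix}a_{n+1}&1\\1&0\end{pmatrix}\begin{pmatrix}1\\x_{n+1}\end{pmatrix}
=\frac1{x_n}\begin{pmatrix}1\\x_n\end{pmatrix}.
\]

ii. The case $n=0$ follows from $|a_0|\leq|\zeta|+1\leq2\|\bfv\|$. Let $n\geq1$ and assume the bound for $n-1$. The second column $\bfc$ of $M_n$ is the first column of $M_{n-1}$, so
\[
\|\bfc\|\leq2\|\bfv\|\,|\lambda_{n-1}|=2\|\bfv\|\,|x_{n-1}\lambda_n|\leq2\|\bfv\|\,|\lambda_n|.
\]
By part i, the first column of $M_n$ is $\lambda_n\bfv-x_n\bfc$. By \eqref{EqRem}, its norm is at most
\[
(1+2|x_{n-1}x_n|)\,\|\bfv\|\,|\lambda_n|\leq2\|\bfv\|\,|\lambda_n|.
\]

iii. Whenever $a_{k+1}=a_{l+1}$, we have $x_k-x_l=x_kx_l(x_l^{-1}-x_k^{-1})=x_kx_l(x_{l+1}-x_{k+1})$. Using this $u-1$ times gives
\begin{equation}\label{EqProd}
|x_m-x_n|=|x_{m+u-1}-x_{n+u-1}|\prod_{j=0}^{u-2}|x_{m+j}x_{n+j}|,
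\end{equation}
which is at most $\sqrt2\cdot2^{1-u}$ by \eqref{EqRem}.
\end{proof}

\section{Transcendental Complex Numbers}\label{SecTr}

Theorem \ref{ThmMain} will follow from the fact that distinct remainders of an algebraic number stay apart. No assumption on the partial quotients is needed for this.

\begin{theorem}\label{ThmSep}
Let $\zeta\in\Cx\setminus\Q(i)$ be algebraic and let $\varepsilon>0$. There is a constant $C>0$ such that, for all $m,n\geq0$ with $x_m\neq x_n$,
\[
|x_m-x_n|\geq C\,|\lambda_m\lambda_n|^{-\varepsilon}.
\]
\end{theorem}

\subsection{Preliminary Results}

We quote Theorem 3 of \cite{Sch} for the field $\Q(i)$, with the forms attached to its two embeddings chosen to be complex conjugates of each other.

\begin{theorem}[Schmidt's Subspace Theorem]\label{ThmSub}
Let $d\geq2$ and $\delta>0$, and let $F_1,\ldots,F_d$ be linearly independent linear forms in $d$ variables with algebraic coefficients. The non-zero points $\bfy\in\Z[i]^d$ satisfying
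\[
|F_1(\bfy)\cdots F_d(\bfy)|\leq\|\bfy\|^{-\delta}
\]
lie in finitely many proper subspaces of $\Q(i)^d$.
\end{theorem}

The theorem remains true with $\Q(i)^d$ replaced by a $d$-dimensional subspace $E$ of $\Q(i)^4$, for points of $E\cap\Z[i]^4$ and for $d$ forms whose restrictions to $E$ are linearly independent over $\Cx$. Indeed, the projection onto $d$ suitable coordinates is an isomorphism $E\to\Q(i)^d$ which sends integral points to integral points and does not increase norms.

We regard $2\times2$ matrices $G=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$ as points with four coordinates, and we define linear forms $L_1,\ldots,L_4$ by
\begin{equation}\label{EqForms}
\begin{pmatrix}L_3(G)&L_1(G)\\L_4(G)&L_2(G)\end{pmatrix}
:=\begin{pmatrix}1&-\zeta\\0&1\end{pmatrix}G\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}
=\begin{pmatrix}g_1-g_3\zeta&\;g_1\zeta+g_2-\zeta(g_3\zeta+g_4)\\g_3&g_3\zeta+g_4\end{pmatrix}.
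\end{equation}
They are linearly independent, because conjugation is invertible. Note that $L_1(G)=\det(G\bfv,\bfv)$.

\begin{lemma}\label{LemMatrix}
Let $\zeta\in\Cx\setminus\Q(i)$ be algebraic and let $\varepsilon>0$. Only finitely many $G\in\GL_2(\Z[i])$ satisfy
\begin{equation}\label{EqSmall}
0<|L_1(G)|\leq\|G\|^{-1-\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{EqSmall} has infinitely many solutions. Each of them satisfies
\begin{equation}\label{EqTwo}
|L_1(G)\,g_k|\leq\|G\|^{-\varepsilon}\quad(1\leq k\leq4),\qquad |L_2(G)L_3(G)|\leq2.
\end{equation}
The first inequality is immediate. The second follows from it, since taking determinants in \eqref{EqForms} gives $L_2(G)L_3(G)=\det G+L_1(G)g_3$.

Inverting \eqref{EqForms} shows that $G\mapsto G^{-1}$ preserves $|L_1|$ and exchanges $|L_2|$ with $|L_3|$. Hence, for every solution $G$, either $G$ or $G^{-1}$ belongs to the set $S$ of solutions with $|L_2|\leq2$. In particular, $S$ is infinite.

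Among the subspaces of $\Q(i)^4$ containing infinitely many elements of $S$, choose one, $E$, of least dimension $d$. We have $d\geq2$, because $G$ and $tG$ can both lie in $\GL_2(\Z[i])$ only if $t^2\in\{\pm1,\pm i\}$. We claim that, for a suitable coordinate $g_k$, the following $d$ forms are linearly independent on $E$:
\[
L_1,\,g_k\quad\text{if }d=2;\qquad
L_1,\,L_2,\,g_k\quad\text{if }d=3;\qquad
L_1,\,L_2,\,L_3,\,g_3\quad\text{if }d=4.
\]
For $d=4$ we already know this. Since the coordinates span the linear forms on $E$, in the other two cases it is enough to check that the first $d-1$ forms are independent on $E$. For $d=2$, this holds because $L_1$ has no zero in $S$. For $d=3$, let $E$ be the kernel of $R=r_1g_1+\cdots+r_4g_4\neq0$, with $r_j\in\Q(i)$. A non-trivial combination of $L_1$ and $L_2$ vanishing on $E$ would be a non-zero multiple of $R$. But $L_1$ and $L_2$ vanish at $\left(\begin{smallmatrix}1&-\zeta\\0&0\end{smallmatrix}\right)$ and at $\left(\begin{smallmatrix}0&0\\1&-\zeta\end{smallmatrix}\right)$, so we would get $r_1=r_2\zeta$ and $r_3=r_4\zeta$. As $\zeta\notin\Q(i)$, this would force $R=0$. The claim follows.

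By \eqref{EqTwo} and the definition of $S$, the product of the $d$ forms at any $G\in S$ has modulus at most $2\|G\|^{-\varepsilon}$, and this is at most $\|G\|^{-\varepsilon/2}$ for all but finitely many $G$. By Theorem \ref{ThmSub}, some proper subspace of $E$ contains infinitely many elements of $S$. This contradicts the choice of $E$.
\end{proof}

\subsection{Proofs of Theorems \ref{ThmSep} and \ref{ThmMain}}

\begin{proof}[Proof of Theorem \ref{ThmSep}]
By Lemma \ref{LemMatrix}, there is $C_0>0$ such that $|L_1(G)|\geq C_0\|G\|^{-1-\varepsilon}$ for every $G\in\GL_2(\Z[i])$ with $L_1(G)\neq0$. Take $G=M_nM_m^{-1}$. Since $|\det M_n|=1$, part i of Lemma \ref{LemCF} gives
\begin{equation}\label{EqKey}
|L_1(G)|=|\det(G\bfv,\bfv)|=|\det(M_m^{-1}\bfv,M_n^{-1}\bfv)|=\frac{|x_m-x_n|}{|\lambda_m\lambda_n|}\neq0,
\end{equation}
and part ii gives $\|G\|\leq8\|\bfv\|^2|\lambda_m\lambda_n|$. Therefore, the theorem holds with $C=C_0(8\|\bfv\|^2)^{-1-\varepsilon}$.
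\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Put $B:=1+\max_j|a_j|$. From $|x_j|^{-1}=|a_{j+1}+x_{j+1}|\leq B$ we get
\begin{equation}\label{EqGrowth}
\forall n\geq0\qquad|\lambda_n|\leq B^n.
\end{equation}
Fix $\kappa>\rep(\bfa)$, and then $\varepsilon>0$ so small that $B^{2\kappa\varepsilon}<2$. For infinitely many $u$ there are indices $0\leq m<n\leq\kappa u$ such that $a_{m+j}=a_{n+j}$ for $0\leq j<u$. We have $x_m\neq x_n$, because a remainder determines all the later partial quotients and $\bfa$ is non-periodic. If $\zeta$ were algebraic, Theorem \ref{ThmSep}, \eqref{EqGrowth}, and part iii of Lemma \ref{LemCF} would give
\[
C\,B^{-2\kappa\varepsilon u}\leq|x_m-x_n|\leq4\cdot2^{-u}
\]
for all these $u$, which is false when $u$ is large. Hence, $\zeta$ is transcendental.
\end{proof}

\section{Further results}\label{SecFurther}

Bugeaud's criterion allows unbounded partial quotients as long as the denominators of the convergents grow at most exponentially, and so does our argument. Define $\rep(\bfa)$ over an infinite alphabet by the same formula, with $r(u,\bfa)=+\infty$ if no word of length $u$ occurs twice. As usual, let $(q_n,q_{n-1})$ denote the second row of $M_n$.

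\begin{theorem}\label{ThmUnb}
Let $\bfa$ be the HCF of $\zeta\in\Cx\setminus\Q(i)$. If $\bfa$ is non-periodic, $\rep(\bfa)<+\infty$, and $\sup_{n\geq1}|q_n|^{1/n}<+\infty$, then $\zeta$ is transcendental.
\end{theorem}

\begin{proof}
By part i of Lemma \ref{LemCF}, $\lambda_n=q_n+x_nq_{n-1}$, so \eqref{EqGrowth} holds for some $B>1$. The proof of Theorem \ref{ThmMain} used the finiteness of the alphabet for nothing else.
\end{proof}

\begin{remark}
The remainders of the regular continued fraction of a real irrational number satisfy $0<x_n<1$ and $x_nx_{n+1}<\frac12$, since $1=x_n(a_{n+1}+x_{n+1})>2x_nx_{n+1}$. These inequalities can replace \eqref{EqRem} in Lemma \ref{LemCF}. Parts i and ii are unchanged, and grouping consecutive remainders in pairs bounds \eqref{EqProd} by $4^{-\lfloor(u-1)/2\rfloor}\leq2^{2-u}$. Thus, the same proof gives Theorem \ref{ThmBug} and its version with $\sup_nq_n^{1/n}<+\infty$.
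\end{remark}

\section{Final remarks}\label{SecFinal}

The proof in \cite{GR} approximates $\zeta$ by periodic HCFs, so it has to check that the periodic words involved are produced by the algorithm. It also relies on Hurwitz's theorems on the monotonicity of $(|q_n|)_{n\geq0}$ and on quadratic irrationals, and on a growth estimate from \cite{DN}. Lemma \ref{LemCF} and the identity \eqref{EqKey} replace all of this. They also do the work which in \cite{MS} is done by quasi-geodesics and by the almost multiplicativity of heights along them.

In \cite{Bug}, \cite{GR}, and \cite{Lin}, the repetitions are normalized so that the two occurrences follow different letters, and the proof splits according to whether their positions stay bounded. The linear relations supplied by the Subspace Theorem are then analysed with the help of the convergents. In \cite{GR}, this means separating the limits of two ratios of consecutive denominators, a step which uses the bound $\sqrt8$. The choice of a minimal subspace in Lemma \ref{LemMatrix} amounts to a descent of at most three steps, in which all we use about a relation is that its coefficients lie in $\Q(i)$. This is why the normalization, the cases, and the bound $\sqrt8$ disappear together.

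\begin{thebibliography}{99}

\bibitem{AB} B. Adamczewski, Y. Bugeaud, \textit{On the complexity of algebraic numbers, II. Continued fractions}, Acta Math. 195 (2005), 1--20.

\bibitem{AS} J.-P. Allouche, J. Shallit, \textit{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

\bibitem{Bug} Y. Bugeaud, \textit{Automatic continued fractions are transcendental or quadratic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 1005--1022.

\bibitem{BK} Y. Bugeaud, D. H. Kim, \textit{A new complexity function, repetitions in Sturmian words, and irrationality exponents of Sturmian numbers}, Trans. Amer. Math. Soc. 371 (2019), 3281--3308.

\bibitem{DN} S. G. Dani, A. Nogueira, \textit{Continued fractions for complex numbers and values of binary quadratic forms}, Trans. Amer. Math. Soc. 366 (2014), 3553--3583.

\bibitem{GGH} F. Garc\'ia-Ramos, G. Gonz\'alez Robert, M. Hussain, \textit{Transcendence and normality of complex numbers via Hurwitz continued fractions}, arXiv:2310.20029.

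\bibitem{GR} G. Gonz\'alez Robert, \textit{Purely periodic and transcendental complex continued fractions}, arXiv:1805.08007.

\bibitem{Hur} A. Hurwitz, \textit{\"Uber die Entwicklung complexer Gr\"ossen in Kettenbr\"uche}, Acta Math. 11 (1887), 187--200.

\bibitem{Lin} X. Lin, \textit{Continued fraction expansions of algebraic numbers}, arXiv:1702.01915.

\bibitem{MS} F. Maucourant, C.-L. Simon, \textit{Transcendence of simple geodesics in arithmetic hyperbolic surfaces}, arXiv:2612.44563.

\bibitem{Sch} W. M. Schmidt, \textit{Simultaneous approximation to algebraic numbers by elements of a number field}, Monatsh. Math. 79 (1975), 55--66.

\bibitem{Ste} R. Stephan, \textit{The exponent $1/4$ in three complexity bounds: integer bases, continued fractions, and the $(3/2)^n$ steering word}, arXiv:2610.30937.

\end{thebibliography}
\end{document}
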